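\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\pa}{\partial}
\newcommand{\vphi}{\varphi}
\newcommand{\intom}{\int_\Omega}
\newcommand{\ha}{H^{\frac12}}
\newcommand{\had}{\dot H^{\frac12}}
\newcommand{\hb}{H^{\frac32}_N}
\newcommand{\hbd}{\dot H^{\frac32}_N}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A short existence proof for a non-local equation\\
of crack dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Imbert and Mellet on the
existence of non-negative solutions for a third order non-local
degenerate parabolic equation modeling hydraulic fractures. Earlier
proofs go through a hierarchy of approximate problems. We use a single
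family of ordinary differential equations, obtained by dividing the
flux law by the mobility before projecting it on trigonometric
polynomials. Its solutions satisfy both the energy identity and the
entropy identity exactly. The theorem then follows from one passage to
the limit, which is the same for all mobility exponents $n\ge1$.
\end{abstract}

\section{Introduction}

Let $\Omega=(0,1)$, $T>0$, $Q=\Omega\times(0,T)$ and $n\ge1$. We study
\begin{equation}\label{eq:0}
\left\{
\begin{array}{ll}
\pa_t u+\pa_x(u^n\pa_xI(u))=0 & \text{in } Q,\\[3pt]
\pa_xu=0,\quad u^n\pa_xI(u)=0 & \text{on }\pa\Omega\times(0,T),\\[3pt]
u(\cdot,0)=u_0 & \text{in }\Omega,
\end{array}
\right.
\end{equation}
where $I=-(-\Delta)^{1/2}$ and $\Delta$ is the Neumann Laplacian on
$\Omega$. For $n=3$, $u$ is the width of a fluid-filled crack in an
elastic rock, $-I(u)$ is the pressure, and the flux
$J=u^n\pa_xI(u)$ is given by Poiseuille's law; see
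\cite[Section~2]{IM}. No maximum principle is available, and the energy
space $\ha(\Omega)$ contains unbounded functions.

Imbert and Mellet \cite{IM} constructed non-negative weak solutions of
\eqref{eq:0} by adapting the work of Bernis and Friedman \cite{BF} on
the thin film equation. They solve a stationary problem with the theory
of pseudo-monotone operators, send a time step to zero, remove a
regularization of the mobility $u^n$ and, when $n<2$, remove a second
one. Tarhini \cite{Ta} extended this approach to other powers of the
Laplacian. De Nitti, Lisini, Segatti and Taranets \cite{DLST} treated
higher dimensions, with a Faedo--Galerkin limit followed by the removal
of three regularization parameters, and Segatti and Taranets \cite{ST}
build on the same scheme. For $n=1$ in the whole space, see also
Segatti and V\'azquez \cite{SV} and Lisini \cite{Li}. Our purpose is to
prove the theorem of \cite{IM} with one finite-dimensional
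approximation and one limit.

\paragraph{Integral inequalities.}
As in all these works, the estimates come from an energy and an
entropy. The entropy density is
\[
G(s)=\int_1^s\!\!\int_1^r\frac{d\tau\,dr}{\tau^n}\in[0,+\infty]
\quad\text{for } s\ge0,\qquad G(s)=+\infty\quad\text{for } s<0 .
\]
Let us write the equation in the form
\begin{equation}\label{eq:mixed}
\pa_tu+\pa_xJ=0,\qquad \frac{J}{u^n}=\pa_xI(u).
\end{equation}
Multiplying the second relation by $J$, and then by $\pa_xu$, we find
formally
\[
\frac12\frac{d}{dt}\|u\|_{\had}^2=-\intom\frac{J^2}{u^n}\,dx,
\qquad
\frac{d}{dt}\intom G(u)\,dx=-\|u\|_{\hbd}^2 .
\]
The usual Galerkin method loses the second identity, because it
requires the test function $G'(u)$, which is not in the Galerkin space.
This is why the dimension is usually sent to infinity before the
mobility is allowed to degenerate. In \eqref{eq:mixed}, however, the
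two multipliers are $J$ and $\pa_xu$. If $u$ is a cosine polynomial and
$J$ is a sine polynomial of the same degree, both multipliers are sine
polynomials. Projecting the second relation of \eqref{eq:mixed} on sine
polynomials therefore preserves both identities, and all the
approximations can be removed at once.

This idea has close relatives in numerical analysis. Gr\"un and Rumpf
\cite{GR} and Zhornitskaya and Bertozzi \cite{ZB} obtained discrete
entropy estimates for the thin film equation by using harmonic means of
the mobility. Gess, Gvalani, Kunick and Otto \cite{GGKO} interpreted
the Gr\"un--Rumpf scheme as a lumped mixed finite element
discretization of the dissipation $\int J^2/u^n$. Our scheme is a
spectral counterpart of it, which needs no lumping and leaves the
operator $I$ unchanged. The general principle of choosing a variational
form whose dissipation survives projection is developed by Egger
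\cite{Eg}. The regularized entropy and its use to prove non-negativity
go back to \cite{BF}. We have not seen the spectral scheme, or the
resulting existence proof, in the literature.

\paragraph{Main results.}
Following \cite{IM}, we say that $u$ is a weak solution of \eqref{eq:0}
if
\begin{multline}\label{eq:weak}
\iint_Q u\,\pa_t\vphi\,dx\,dt
-\iint_Q nu^{n-1}\pa_xu\,I(u)\,\pa_x\vphi\,dx\,dt
-\iint_Q u^nI(u)\,\pa_{xx}\vphi\,dx\,dt\\
=-\intom u_0\,\vphi(\cdot,0)\,dx
\end{multline}
for all $\vphi\in C^\infty(\overline Q)$ such that $\vphi(\cdot,T)=0$
and $\pa_x\vphi=0$ on $\pa\Omega\times[0,T]$. The following is
\cite[Theorem~1]{IM}; the norms are defined in Section~\ref{sec:pre}.

\begin{theorem}\label{thm:main}
Let $n\ge1$, and let $u_0\in\ha(\Omega)$ be non-negative with
$\intom G(u_0)\,dx<\infty$. Then \eqref{eq:0} has a non-negative weak
solution
\[
u\in L^\infty(0,T;\ha(\Omega))\cap L^2(0,T;\hb(\Omega))
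\cap C([0,T];L^2(\Omega))
\]
such that, for every $t\in[0,T]$,
\begin{gather}
\intom u(t)\,dx=\intom u_0\,dx,\label{eq:mass}\\
\|u(t)\|_{\ha}^2+2\int_0^t\!\!\intom g^2\,dx\,ds\le\|u_0\|_{\ha}^2,
\label{eq:energy}\\
\intom G(u(t))\,dx+\int_0^t\|u\|_{\hbd}^2\,ds\le\intom G(u_0)\,dx .
\label{eq:entropy}
\end{gather}
The function $g$ belongs to $L^2(Q)$ and satisfies, in the sense of
distributions,
\begin{equation}\label{eq:g}
g=\pa_x\big(u^{\frac n2}I(u)\big)
-\tfrac n2\,u^{\frac n2-1}\pa_xu\,I(u).
\end{equation}
\end{theorem}

For $n\ge2$ the last term of \eqref{eq:g} is an integrable function.
For $n<2$ the factor $u^{\frac n2-1}$ is infinite where $u=0$, so this
term has to be given a meaning, which \cite{IM} does not specify. We
read it as an improper integral, that is, as the distribution
\begin{equation}\label{eq:improper}
\lim_{\delta\to0^+}\un_{\{u>\delta\}}\,
\tfrac n2\,u^{\frac n2-1}\pa_xu\,I(u).
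\end{equation}
The existence of this limit is part of what we prove. It equals the
pointwise product (set to zero on $\{u=0\}$) whenever the latter is
locally integrable; we do not claim that this is always the case for
$n<2$. In that range, \cite{DLST} characterizes $g$ instead by
$u^{\frac n2}g=\pa_x(u^nI(u))-nu^{n-1}\pa_xu\,I(u)$, and we obtain this
relation too.

The second result of \cite{IM} is a quick consequence.

\begin{theorem}\label{thm:2}
Let $n>3$, and let $u$ be the solution constructed for
Theorem~\ref{thm:main}. For almost every $t$, the function $u(t)$ is
positive on $\overline\Omega$ and belongs to
$C^\alpha(\overline\Omega)$ for all $\alpha<1$, and
$J(t)=u^n\pa_xI(u)\in L^2(\Omega)$. Moreover $\pa_tu+\pa_xJ=0$ in
$\mathcal D'(Q)$.
\end{theorem}

\paragraph{Organization of the article.}
Section~\ref{sec:pre} collects a few facts on Fourier series. The
approximate problem is solved in Section~\ref{sec:reg}. We pass to the
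limit in Section~\ref{sec:main}, and deduce Theorem~\ref{thm:2} in
Section~\ref{sec:two}. No result from the papers quoted above is used.

\section{Preliminaries}\label{sec:pre}

\subsection{Functional spaces}

Set $\vphi_0=1$ and, for $k\ge1$, $\vphi_k=\sqrt2\cos(k\pi x)$ and
$\psi_k=\sqrt2\sin(k\pi x)$. Both $(\vphi_k)_{k\ge0}$ and
$(\psi_k)_{k\ge1}$ are orthonormal bases of $L^2(\Omega)$. For
$v=\sum c_k\vphi_k$ and $s>0$, let
\[
\|v\|_{\dot H^s_N}^2=\sum_{k\ge1}(k\pi)^{2s}c_k^2,\qquad
\|v\|_{H^s_N}^2=\Big(\intom v\,dx\Big)^2+\|v\|_{\dot H^s_N}^2 ,
\]
and let $H^s_N(\Omega)$ be the space on which these are finite. For
$s=\frac12$ and $s=1$ this is the usual Sobolev space, and we drop the
index $N$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. The
Sobolev embedding $H^{\frac12}\subset L^q$ on the circle $\R/2\mathbb Z$,
applied to a cosine series and to a sine series, gives
\begin{equation}\label{eq:sob}
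\|v\|_q\le C_q\|v\|_{\ha},\qquad \|\pa_xv\|_q\le C_q\|v\|_{\hbd}
\qquad(1\le q<\infty).
\end{equation}

For $m\ge1$, let
\[
V_m=\operatorname{span}(\vphi_0,\dots,\vphi_m),\qquad
W_m=\operatorname{span}(\psi_1,\dots,\psi_m),
\]
and let $\Pi_m$ be the orthogonal projection of $L^2(\Omega)$ onto
$W_m$. The derivative maps $V_m$ into $W_m$ and $W_m$ into $V_m$. If
$w\in H^1_0(\Omega)$, then
$\intom\pa_xw\,\vphi_k\,dx=k\pi\intom w\,\psi_k\,dx$, so Parseval's
identity yields
\begin{equation}\label{eq:proj}
\|w-\Pi_mw\|_2\le\frac1m\|\pa_xw\|_2 .
\end{equation}

\subsection{The operator $I$}

For $v=\sum c_k\vphi_k\in H^1(\Omega)$, we define
$I(v)=-\sum k\pi\,c_k\vphi_k$. Thus $\|I(v)\|_2=\|v\|_{\dot H^1}$. The
operator $I$ is symmetric and maps $V_m$ into itself, and for $v\in V_m$
\begin{equation}\label{eq:I}
-\intom v\,I(v)\,dx=\|v\|_{\had}^2,\qquad
-\intom\pa_xv\,\pa_xI(v)\,dx=\|v\|_{\hbd}^2 .
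\end{equation}

\section{A regularized problem}\label{sec:reg}

The integer $m$ will also serve to regularize the mobility. For
$s\in\R$, set
\[
f_m(s)=s_+^n+\frac1m,\qquad
G_m(s)=\int_1^s\!\!\int_1^r\frac{d\tau\,dr}{f_m(\tau)} .
\]
Each $G_m$ is non-negative and of class $C^2$, with $0<G_m''\le m$.
Moreover $G_m(s)$ increases to $G(s)$ as $m\to\infty$, for every
$s\in\R$. For $s\ge0$ this is monotone convergence, and for $s<0$ it
follows from $G_m(s)\ge ms^2/2$.

We look for $u_m(t)\in V_m$ and $J_m(t)\in W_m$ such that
\begin{gather}
\pa_tu_m+\pa_xJ_m=0,\label{eq:cons}\\
\intom\frac{J_m\,w}{f_m(u_m)}\,dx=\intom\pa_xI(u_m)\,w\,dx
\qquad\text{for all } w\in W_m .\label{eq:law}
\end{gather}
As initial value we take the Fej\'er mean of $u_0=\sum b_k\vphi_k$:
\begin{equation}\label{eq:init}
u_m(0)=\sum_{k=0}^m\Big(1-\frac k{m+1}\Big)b_k\vphi_k .
\end{equation}

\begin{proposition}\label{prop:m}
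Problem \eqref{eq:cons}--\eqref{eq:init} has a solution
$u_m\in C^1([0,T];V_m)$, $J_m\in C([0,T];W_m)$. With
$g_m=J_m/\sqrt{f_m(u_m)}$, we have for all $t\in[0,T]$
\begin{gather}
\intom u_m(t)\,dx=\intom u_0\,dx,\label{eq:massm}\\
\|u_m(t)\|_{\ha}^2+2\int_0^t\|g_m\|_2^2\,ds\le\|u_0\|_{\ha}^2,
\label{eq:energym}\\
\intom G_m(u_m(t))\,dx+\int_0^t\|u_m\|_{\hbd}^2\,ds
\le\intom G(u_0)\,dx,\label{eq:entropym}
\end{gather}
and, for all $w\in H^1_0(\Omega)$,
\begin{equation}\label{eq:error}
\bigg|\intom\frac{g_m\,w}{\sqrt{f_m(u_m)}}\,dx
+\intom I(u_m)\,\pa_xw\,dx\bigg|
\le\frac{\|g_m\|_2\,\|\pa_xw\|_2}{\sqrt m}.
\end{equation}
\end{proposition}

\begin{proof}
The matrix $\big(\intom\psi_j\psi_k/f_m(v)\,dx\big)_{1\le j,k\le m}$ is
positive definite and is a locally Lipschitz function of $v\in V_m$.
Hence \eqref{eq:law} determines $J_m$ as a locally Lipschitz function of
$u_m$, and \eqref{eq:cons} is an ordinary differential equation in
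$V_m$. Consider its maximal solution.

Since $J_m$ vanishes on $\pa\Omega$, the mass is constant, which is
\eqref{eq:massm}. Using \eqref{eq:I}, and \eqref{eq:law} with $w=J_m$
and then with $w=\pa_xu_m$, we get
\begin{align*}
\frac12\frac d{dt}\|u_m\|_{\had}^2
&=\intom I(u_m)\,\pa_xJ_m\,dx=-\intom\pa_xI(u_m)\,J_m\,dx
=-\|g_m\|_2^2,\\
\frac d{dt}\intom G_m(u_m)\,dx
&=\intom\frac{J_m\,\pa_xu_m}{f_m(u_m)}\,dx
=\intom\pa_xI(u_m)\,\pa_xu_m\,dx=-\|u_m\|_{\hbd}^2 .
\end{align*}
Clearly $\|u_m(0)\|_{\ha}\le\|u_0\|_{\ha}$. This gives
\eqref{eq:energym}, so the solution stays bounded and is global. Next,
$u_m(0)$ is the convolution of the even $2$-periodic extension of $u_0$
with the Fej\'er kernel, which is a probability density. By Jensen's
inequality,
\[
\intom G_m(u_m(0))\,dx\le\intom G_m(u_0)\,dx\le\intom G(u_0)\,dx,
\]
and \eqref{eq:entropym} follows.

Finally, let $w\in H^1_0(\Omega)$. Since $\pa_xI(u_m)\in W_m$,
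\eqref{eq:law} gives
\[
-\intom I(u_m)\,\pa_xw\,dx=\intom\pa_xI(u_m)\,\Pi_mw\,dx
=\intom\frac{g_m\,\Pi_mw}{\sqrt{f_m(u_m)}}\,dx .
\]
As $f_m\ge1/m$, the left-hand side of \eqref{eq:error} is at most
$\sqrt m\,\|g_m\|_2\|w-\Pi_mw\|_2$. We conclude with \eqref{eq:proj}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By Proposition~\ref{prop:m}, $(u_m)$ is bounded in
$L^\infty(0,T;\ha(\Omega))\cap L^2(0,T;\hb(\Omega))$ and $(g_m)$ is
bounded in $L^2(Q)$. Constants $C$ below do not depend on $m$ or $t$.
By \eqref{eq:sob},
\begin{equation}\label{eq:L4}
\big\|(1+|u_m(t)|)^n\big\|_4\le C .
\end{equation}

\paragraph{Step 1: Compactness.}
Write $u_m=\sum_kc_{m,k}(t)\vphi_k$. By \eqref{eq:cons} and
\eqref{eq:L4},
\[
|c_{m,k}'|=\Big|\intom\sqrt{f_m(u_m)}\,g_m\,\pa_x\vphi_k\,dx\Big|
\le Ck\,\|g_m\|_2 .
\]
So for each $k$ the sequence $(c_{m,k})_m$ is bounded in $H^1(0,T)$. By
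the Arzel\`a--Ascoli theorem and a diagonal extraction, we may assume
that $c_{m,k}\to c_k$ uniformly on $[0,T]$ for every $k$. Set
$u=\sum c_k\vphi_k$. Fatou's lemma gives, for every $t$,
\begin{equation}\label{eq:lsc}
\|u(t)\|_{\ha}\le\liminf_m\|u_m(t)\|_{\ha},\qquad
\int_0^t\|u\|_{\hbd}^2\,ds\le\liminf_m\int_0^t\|u_m\|_{\hbd}^2\,ds .
\end{equation}
The high frequencies are uniformly small: for $K\ge1$,
\[
\sum_{k>K}c_{m,k}(t)^2\le\frac CK,\qquad
\int_0^T\sum_{k>K}(k\pi)^2c_{m,k}^2\,dt\le\frac CK ,
\]
and the same bounds hold for the $c_k$. Therefore
\begin{equation}\label{eq:conv}
u_m\to u\ \text{ in } C([0,T];L^2(\Omega)),\qquad
I(u_m)\to I(u)\ \text{ in } L^2(Q).
\end{equation}
After a further extraction, $u_m\to u$ a.e.\ in $Q$ and
$g_m\rightharpoonup\tilde g$ weakly in $L^2(Q)$. We set
$g=\un_{\{u>0\}}\tilde g$. By \eqref{eq:L4} and Vitali's theorem,
\begin{equation}\label{eq:vitali}
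\text{if $F_m\to F$ a.e.\ and $|F_m|\le C(1+|u_m|)^n$, then
$F_m\to F$ in $L^2(Q)$.}
\end{equation}

\paragraph{Step 2: Inequalities and non-negativity.}
Letting $m\to\infty$ in \eqref{eq:massm} gives \eqref{eq:mass}.
Inequality \eqref{eq:energy} follows from \eqref{eq:energym},
\eqref{eq:lsc}, the weak lower semicontinuity of the $L^2$ norm, and
$|g|\le|\tilde g|$.

For $\ell\le m$ we have $G_\ell\le G_m$, so \eqref{eq:entropym} remains
true with $G_\ell$ in place of $G_m$. Since $G_\ell''$ is bounded, the
functional $v\mapsto\intom G_\ell(v)\,dx$ is continuous on
$L^2(\Omega)$. Letting $m\to\infty$ with $\ell$ fixed, we obtain
\[
\intom G_\ell(u(t))\,dx+\int_0^t\|u\|_{\hbd}^2\,ds\le\intom G(u_0)\,dx .
\]
Monotone convergence as $\ell\to\infty$ gives \eqref{eq:entropy}. Since
$G=+\infty$ on $(-\infty,0)$, it follows that $u(t)\ge0$ a.e.\ for
every $t$.

\paragraph{Step 3: Identification of $g$ and of the flux.}
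Let $a\in\{\frac n2,n\}$, and let $\phi\in C^\infty(\overline Q)$ vanish
on $\pa\Omega\times[0,T]$. We claim that
\begin{multline}\label{eq:key}
\iint_Q u^{a-\frac n2}g\,\phi\,dx\,dt
+\iint_Q u^aI(u)\,\pa_x\phi\,dx\,dt\\
=-\lim_{\delta\to0^+}\iint_{\{u>\delta\}}
a\,u^{a-1}\pa_xu\,I(u)\,\phi\,dx\,dt ,
\end{multline}
where $u^0=1$.

Fix $\delta>0$ and let $\theta(s)=(s_+^a-\delta^a)_+$. This function is
locally Lipschitz, vanishes for $s\le\delta$, and satisfies
$|\theta(s)|+|\theta'(s)|\le C(1+|s|)^n$; here $C$ may depend on
$\delta$ and $\phi$. We apply \eqref{eq:error} to
$w_m=\theta(u_m)\phi$. By H\"older's inequality, \eqref{eq:L4} and
\eqref{eq:sob},
\[
\|\pa_xw_m\|_2\le C\big\|(1+|u_m|)^n\big\|_4\big(1+\|\pa_xu_m\|_4\big)
\le C\big(1+\|u_m\|_{\hbd}\big).
\]
Thus $(\pa_xw_m)$ is bounded in $L^2(Q)$, and the time integral of the
right-hand side of \eqref{eq:error} is $O(m^{-1/2})$. Since
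$f_m(u_m)\ge\delta^n$ wherever $w_m\ne0$, \eqref{eq:vitali} shows that
\[
w_m\to\theta(u)\phi,\qquad
\frac{w_m}{\sqrt{f_m(u_m)}}\to\un_{\{u>\delta\}}
\frac{\theta(u)\phi}{u^{n/2}}\qquad\text{in } L^2(Q).
\]
In particular $\pa_xw_m\rightharpoonup\pa_x(\theta(u)\phi)$ weakly in
$L^2(Q)$. Each product on the left of \eqref{eq:error} now consists of
a weakly convergent factor and a strongly convergent one. We integrate
in time, let $m\to\infty$, and use the chain rule
$\pa_x\theta(u)=\un_{\{u>\delta\}}au^{a-1}\pa_xu$. This gives
\begin{multline}\label{eq:delta}
\iint_{\{u>\delta\}}(u^a-\delta^a)
\big(u^{-\frac n2}g\,\phi+I(u)\,\pa_x\phi\big)\,dx\,dt\\
=-\iint_{\{u>\delta\}}a\,u^{a-1}\pa_xu\,I(u)\,\phi\,dx\,dt .
\end{multline}
The integrand on the left is dominated by
$C(u^{a-\frac n2}|g|+u^a|I(u)|)\in L^1(Q)$, and $g=0$ where $u=0$.
Letting $\delta\to0$ proves \eqref{eq:key}.

If $a\ge1$, then \eqref{eq:sob} gives
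\[
\|u^{a-1}\pa_xu\,I(u)\|_1\le\|u^{a-1}\|_4\|\pa_xu\|_4\|I(u)\|_2
\le C\|u\|_{\hbd}^2\in L^1(0,T).
\]
As $\pa_xu=0$ a.e.\ on $\{u=0\}$, the limit in \eqref{eq:key} is then
the Lebesgue integral over $Q$.

For $a=\frac n2$, identity \eqref{eq:key} is \eqref{eq:g} in
$\mathcal D'(Q)$, with the convention \eqref{eq:improper} if $n<2$. Both
identities also hold in $\mathcal D'(\Omega)$ for almost every $t$.
Indeed, \eqref{eq:delta} contains no time derivative, so for almost
every $t$ it holds in $\mathcal D'(\Omega)$ for all $\delta$ in a given
sequence tending to $0$, and dominated convergence applies at fixed $t$.

\paragraph{Step 4: Passing to the limit in the equation.}
Let $\vphi$ be a test function as in \eqref{eq:weak}. Since
\eqref{eq:cons} holds pointwise and $J_m=0$ on $\pa\Omega$,
\[
\iint_Q u_m\,\pa_t\vphi\,dx\,dt
+\iint_Q\sqrt{f_m(u_m)}\,g_m\,\pa_x\vphi\,dx\,dt
=-\intom u_m(0)\,\vphi(\cdot,0)\,dx .
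\]
We have $u_m(0)\to u_0$ in $L^2(\Omega)$, and
$\sqrt{f_m(u_m)}\to u^{n/2}$ in $L^2(Q)$ by \eqref{eq:vitali}. Since
$u^{n/2}\tilde g=u^{n/2}g$, we obtain
\begin{equation}\label{eq:limit}
\iint_Q u\,\pa_t\vphi\,dx\,dt+\iint_Q u^{\frac n2}g\,\pa_x\vphi\,dx\,dt
=-\intom u_0\,\vphi(\cdot,0)\,dx .
\end{equation}
Identity \eqref{eq:key} with $a=n\ge1$ and $\phi=\pa_x\vphi$ turns this
into \eqref{eq:weak}. Theorem~\ref{thm:main} is proved.\qed

\begin{rem}
The assumption $n\ge1$ was used only to make $f_m$ locally Lipschitz and
to remove the limit from \eqref{eq:key} when $a=n$. With Peano's theorem
in place of the Cauchy--Lipschitz theorem, the same proof covers
$0<n<1$, provided the second integral in \eqref{eq:weak} is read as an
improper one, as in \eqref{eq:improper}.
\end{rem}

\section{Proof of Theorem~\ref{thm:2}}\label{sec:two}

For almost every $t$ we have $u(t)\in\hb(\Omega)$, $g(t)\in L^2(\Omega)$
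and, by Step~3 with $a=n$,
\begin{equation}\label{eq:flux}
\pa_x(u^nI(u))=u^{\frac n2}g+nu^{n-1}\pa_xu\,I(u)
\qquad\text{in }\mathcal D'(\Omega).
\end{equation}
Fix such a time. By \eqref{eq:sob}, $u(t)\in C^\alpha(\overline\Omega)$
for all $\alpha<1$. For positivity we argue as in \cite{BF,IM}. If
$u(x_0,t)=0$, then $u(x,t)\le C|x-x_0|^\alpha$ with
$\alpha=\frac1{n-2}<1$. Since $G(s)\ge c\,s^{2-n}$ for small $s$, we get
$G(u(x,t))\ge c\,|x-x_0|^{-1}$ near $x_0$, which contradicts
\eqref{eq:entropy}.

Hence $u(t)$ is bounded away from zero and $u^{-n}\in H^1(\Omega)$. By
\eqref{eq:flux}, $u^nI(u)\in W^{1,1}(\Omega)$, and the product rule
gives $\pa_xI(u)=u^{-\frac n2}g$. Thus
$J=u^n\pa_xI(u)=u^{\frac n2}g\in L^2(\Omega)$, and \eqref{eq:limit}
shows that $\pa_tu+\pa_xJ=0$ in $\mathcal D'(Q)$.\qed

\end{document}
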